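\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\J}{J}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\famm}[2]{(\,#1\mid#2\,)}
\newcommand{\ot}{\set{1,2}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{Dilworth}{Dilworth's Theorem}
\newtheorem*{tisch}{Tischendorf's Theorem}
\newtheorem*{add}{Addition to Theorem 1}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the congruence amalgamation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06B10; Secondary 06B05, 06D05}
\keywords{Lattice, congruence, amalgamation, atomistic, closure system}

\begin{abstract}
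We give a short, self-contained proof of the congruence amalgamation theorem
of G.~Gr\"atzer, H.~Lakser, and F.~Wehrung. The amalgam lies in a product of
simple lattices indexed by a finite poset: it consists of the tuples that
take the value $1$ on a down-set and nowhere else. This description has two
further uses:
\begin{enumerate}
\item The theorems of Dilworth and Tischendorf, on which the original proof
relies, come out as special cases.
\item A variant of it answers the question of Gr\"atzer, Lakser, and Wehrung
on amalgams that preserve both bounds.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The representation theory of congruence lattices of lattices begins with a
result of R.P. Dilworth, whose first published proof is in G.~Gr\"atzer and
E.T. Schmidt~\cite{GS62}:

\begin{Dilworth}
Every finite distributive lattice is isomorphic to the congruence lattice of
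some finite lattice.
\end{Dilworth}

M.~Tischendorf \cite{Tisch} showed that the representing lattice can be
improved without changing its congruences:

\begin{tisch}
A finite lattice $K$ has a finite atomistic extension to which each
congruence of $K$ extends in exactly one way.
\end{tisch}

Direct limit constructions require control of maps as well. A lattice
homomorphism $\varphi\colon K\to L$ induces a map
$\Con\varphi\colon\Con K\to\Con L$, which sends $\Theta$ to the least
congruence identifying $\varphi x$ with $\varphi y$ whenever
$x\equiv y\pod{\Theta}$. J.~T\r uma \cite{Tuma} proved an amalgamation
theorem with prescribed induced maps, for embeddings of finite atomistic
lattices. G.~Gr\"atzer, H.~Lakser, and F.~Wehrung \cite[Theorem~1]{GLW}
extended it to all lattices and homomorphisms:

\begin{theorem}\label{T:main}
Let $D$ be a finite distributive lattice. For $i\in\ot$, let
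$\eta_i\colon L_0\to L_i$ be a homomorphism of lattices and let
$\psi_i\colon\Con L_i\to D$ be a complete join-homomorphism. Assume that
\[
\psi_1\circ\Con\eta_1=\psi_2\circ\Con\eta_2.
\]
Then one can find a lattice $L$, homomorphisms $\varphi_i\colon L_i\to L$,
and an isomorphism $\alpha\colon\Con L\to D$ for which
\[
\varphi_1\circ\eta_1=\varphi_2\circ\eta_2
\qquad\text{and}\qquad
\alpha\circ\Con\varphi_i=\psi_i,\quad\text{for }i\in\ot.
\]
Moreover, the following can be arranged at the same time:
\begin{enumerate}
\item $L$ is bounded and atomistic;
\item if $L_0$, $L_1$, $L_2$ have zeros, preserved by $\eta_1$ and $\eta_2$,
then $\varphi_1$ and $\varphi_2$ preserve the zero;
\item if $L_1$ and $L_2$ are finite, then so is $L$.
\end{enumerate}
\end{theorem}

In \cite{GLW}, property (1) is stated only in the finite case. The proof
there treats the two-element lattice $D$, then a Boolean $D$. For a general
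$D$, it glues the Boolean solution to a lattice supplied by a strong form of
Dilworth's Theorem, and follows the congruences through the gluing. It ends by
applying Tischendorf's Theorem. F.~Wehrung \cite{Forcing,TwoDim} later reached
many infinite $D$ by Boolean-valued methods. His lattices are relatively
complemented, so they cannot be finite unless $D$ is Boolean.

We prove Theorem~\ref{T:main} with no case distinction on $D$, no gluing, and
no appeal to a representation or extension theorem. We take suitable simple
lattices $S_p$, indexed by the poset $P$ of join-irreducible elements of $D$,
and put
\begin{equation}\label{E:L}
L=\Bigl\{\,x\in\prod_{p\in P}S_p\Bigm|
x_q=1\text{ and }p<q\text{ imply that }x_p=1\,\Bigr\}.
\end{equation}
The condition in \eqref{E:L} makes $\Con L$ isomorphic to $D$. It places no
restriction on tuples that avoid the value $1$, and this leaves room for the
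images of $L_1$ and $L_2$.

Several ingredients are borrowed. Amalgamating quotients of $L_1$ and $L_2$
separately for each $p$ is the method of the Boolean case in \cite{GLW}.
Products of simple extensions of quotients come from G.~Gr\"atzer and E.T.
Schmidt \cite{GS99}. Already in \cite{GS62}, one congruence is made to force
another by placing an atom under a join of atoms. The closest construction we
know is that of G.~Gr\"atzer, R.W. Quackenbush, and E.T. Schmidt \cite{GQS},
who also start with a product of simple lattices indexed by $P$, but keep all
its elements and prune its order. We keep the order and pass to a closure
system, as G.~Gr\"atzer and F.~Wehrung \cite{GW99} do with their Boolean
triples. The contribution of this note is the lattice \eqref{E:L} and its use
for amalgamation.

Problem~1 of \cite{GLW} asks for a version of Theorem~\ref{T:main} that
preserves both bounds, and finiteness with them. A change in \eqref{E:L}
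provides the answer:

\begin{theorem}\label{T:bounded}
In the setting of Theorem~\ref{T:main}, let $L_0$, $L_1$, $L_2$ be bounded and
let $\eta_1$, $\eta_2$ preserve the bounds. Then $\varphi_1$, $\varphi_2$ can
be chosen to preserve the bounds if and only if $\psi_1$, $\psi_2$ preserve
the unit. In this case, properties \textup{(1)} and \textup{(3)} can be
retained.
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The largest congruence of a lattice is $\iota$, and $\Theta(x,y)$ is the least
congruence identifying $x$ and $y$. A \emph{simple} lattice has exactly two
congruences. We call a lattice with zero \emph{atomistic} if each element is a
finite join of atoms. In such a lattice, $y\nleq z$ implies that some atom is
below $y$ but not below $z$. A \emph{complete join-homomorphism} preserves all
joins, the empty one included.

Throughout, $D$ is a finite distributive lattice and $P=\J(D)$ is its poset of
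nonzero join-irreducible elements. Each $d\in D$ is the join of the elements
of $P$ below it. Each $p\in P$ is \emph{join-prime}: if $p\leq\bigvee X$, then
$p\leq x$ for some $x\in X$.

\subsection{Amalgams}
The amalgamation property of lattices is due to B.~J\'onsson \cite{Jonsson}.
We include the usual argument with ideals.

\begin{lemma}\label{L:amalg}
Let $A_1$ and $A_2$ be lattices whose intersection $A_0$ is a sublattice of
each. There are a bounded lattice $K$ and embeddings $g_i\colon A_i\to K$ that
agree on $A_0$. If $A_1$ and $A_2$ are finite, so is $K$. If $A_1$ and $A_2$
have a common zero, then $g_1$ and $g_2$ preserve it.
\end{lemma}

\begin{proof}
Allow ideals to be empty. The sets $X\subseteq A_1\cup A_2$ that meet each
$A_i$ in an ideal form a closure system, hence a complete lattice $K$. For
$a\in A_i$, let $g_ia$ be the least member of $K$ containing $a$. These maps
agree on $A_0$. They preserve joins, since a member of $K$ contains $a\vee a'$
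if{f} it contains $a$ and $a'$.

For $a\in A_1$, the ideal $(a]$ of $A_1$ and the ideal
\[
I(a)=\setm{b\in A_2}{b\leq c\leq a\text{ for some }c\in A_0}
\]
of $A_2$ have the same intersection with $A_0$. So $g_1a$ is their union, and
it meets $A_1$ in $(a]$ and $A_2$ in $I(a)$. Taking the meet of two witnesses
$c$, we see that $I(a)\cap I(a')=I(a\wedge a')$. Thus $g_1$ is one-to-one and
preserves meets; by symmetry, so does $g_2$. If there is a common zero,
replace $K$ by its dual ideal $[g_10)$.
\end{proof}

\subsection{Simple extensions}
A lattice can be made simple by adding atoms. This device is well known;
compare \cite{GS99}.

\begin{lemma}\label{L:simple}
A bounded lattice $K$ with $0\neq1$ is a $\set{0,1}$-sublattice of a simple
atomistic lattice $S(K)$ whose unit is not an atom. If $K$ is finite, so is
$S(K)$.
\end{lemma}

\begin{proof}
Attach three new atoms to each nonzero $x\in K$; the elements strictly above
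them are to be the $y\in K$ with $y\geq x$. Write $z^*$ for the least element
of $K$ above $z$. Two incomparable elements $y$, $z$ have the join
$y^*\vee z^*$. Their meet is $0$ if one of them is new, and is their meet in
$K$ otherwise. So we obtain a lattice with $K$ as a $\set{0,1}$-sublattice.
Every nonzero element of $K$ is the join of two of its attached atoms.

Suppose that a congruence identifies $z<y$. Meeting with an atom $a\leq y$
such that $a\nleq z$, we get $a\equiv0$. Two of the atoms attached to $1$, say
$u$ and $v$, differ from $a$. Then $u\equiv u\vee a=1$ and
$v\equiv v\vee a=1$, so $0=u\wedge v\equiv1$.
\end{proof}

\section{Proving Theorem~\ref{T:main}}\label{S:main}

\subsection{The lattice $L$}\label{S:lattice}
For $p\in P$, let $S_p$ be any bounded, simple, atomistic lattice whose unit
is not an atom. Define $L$ by \eqref{E:L}, with the componentwise order.

The set $L$ contains the bounds of the product and is closed under
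componentwise meets. The least element of $L$ above a tuple $x$ is obtained by
changing $x_p$ to $1$ whenever $x_q=1$ for some $q\geq p$. Therefore, $L$ is a
lattice, with
\begin{equation}\label{E:join}
(x\vee y)_p=
\begin{cases}
1,&\text{if $x_q\vee y_q=1$ for some $q\geq p$;}\\
x_p\vee y_p,&\text{otherwise.}
\end{cases}
\end{equation}

For $a\in S_p$, let $\eps_pa$ be the least element of $L$ whose $p$-th
component is at least $a$. If $a\neq1$, it has the entry $a$ at $p$ and $0$
elsewhere. The tuple $\eps_p1$ has the entry $1$ at every $q\leq p$ and $0$
elsewhere. By definition,
\begin{equation}\label{E:adj}
\eps_pa\leq x\quad\text{if{f}}\quad a\leq x_p,\qquad\text{for }x\in L.
\end{equation}
The map $\eps_p\colon S_p\to L$ preserves joins by \eqref{E:adj}; by its
explicit form, it is one-to-one and preserves meets and the zero. So
$\eps_pS_p$ is a simple sublattice of $L$. Also by \eqref{E:adj},
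\begin{equation}\label{E:decomp}
x=\bigvee\famm{\eps_px_p}{p\in P},\qquad\text{for }x\in L.
\end{equation}
If $a$ is an atom of $S_p$, then $a\neq1$, so $\eps_pa$ is an atom of $L$.
Hence $L$ is atomistic, by~\eqref{E:decomp}.

\subsection{The congruences of $L$}\label{S:cong}
For $d\in D$, define an equivalence relation $\Phi_d$ on $L$ by
\[
x\equiv y\pod{\Phi_d}\quad\text{if{f}}\quad
x_p=y_p\text{ for all }p\in P\text{ with }p\nleq d.
\]

\begin{proposition}\label{P:con}
The map $d\mapsto\Phi_d$ is an isomorphism of $D$ onto $\Con L$.
\end{proposition}

\begin{proof}
The indices $p\nleq d$ form an up-set of $P$, and the $p$-th component of a
meet or a join depends only on the components indexed by $q\geq p$. So
$\Phi_d$ is a congruence. Since $\eps_p1\equiv0\pod{\Phi_d}$ exactly when
$p\leq d$, we have $\Phi_d\leq\Phi_e$ if{f} $d\leq e$.

Now let $\Theta\in\Con L$, and put
\[
H=\setm{p\in P}{\eps_p1\equiv0\pod{\Theta}}.
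\]
This is a down-set, because $p\leq q$ implies that $\eps_p1\leq\eps_q1$.
Hence $H=\setm{p\in P}{p\leq d}$, where $d=\bigvee H$. We show that
$\Theta=\Phi_d$.

Let $x\equiv y\pod{\Phi_d}$. For $p\notin H$, the elements $\eps_px_p$ and
$\eps_py_p$ are equal. For $p\in H$, both lie in the interval $[0,\eps_p1]$,
which $\Theta$ collapses. By \eqref{E:decomp}, $x\equiv y\pod{\Theta}$.

Conversely, let $x\equiv y\pod{\Theta}$ and $x_p\neq y_p$, say,
$x_p\nleq y_p$. Choose an atom $a$ of $S_p$ below $x_p$ but not below $y_p$.
Then
\[
\eps_pa=x\wedge\eps_pa\equiv y\wedge\eps_pa=0\pod{\Theta}.
\]
Since $\eps_pS_p$ is simple, $p\in H$. Thus $x\equiv y\pod{\Phi_d}$.
\end{proof}

\subsection{The homomorphisms}\label{S:maps}
Take the data of Theorem~\ref{T:main}. For $i\in\ot$ and $p\in P$, let
$\Theta_{ip}$ be the join of all $\Theta\in\Con L_i$ with
$p\nleq\psi_i\Theta$. As $\psi_i$ preserves joins and $p$ is join-prime,
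\begin{equation}\label{E:ker}
\Theta\leq\Theta_{ip}\quad\text{if{f}}\quad p\nleq\psi_i\Theta,
\qquad\text{for }\Theta\in\Con L_i.
\end{equation}
In particular, for $x$, $y\in L_0$,
\[
\eta_ix\equiv\eta_iy\pod{\Theta_{ip}}\quad\text{if{f}}\quad
p\nleq(\psi_i\circ\Con\eta_i)\Theta(x,y),
\]
and the right side does not depend on $i$. So we may identify the images of
$L_0$ in $L_1/\Theta_{1p}$ and in $L_2/\Theta_{2p}$. Lemma~\ref{L:amalg} now
yields a bounded lattice $K_p$ and homomorphisms $f_{ip}\colon L_i\to K_p$
with
\begin{equation}\label{E:f}
\ker f_{ip}=\Theta_{ip}\qquad\text{and}\qquad
f_{1p}\circ\eta_1=f_{2p}\circ\eta_2.
\end{equation}

Adjoin a \emph{new} unit to $K_p$, and let $S_p$ be the extension of the
resulting lattice given by Lemma~\ref{L:simple}. Form $L$ from these $S_p$,
and let $\alpha$ be the inverse of $d\mapsto\Phi_d$. The unit of $S_p$ is not
in $K_p$, so by \eqref{E:L} and \eqref{E:join}, the product
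$\prod\famm{K_p}{p\in P}$ is a sublattice of $L$ containing its zero. Therefore,
\[
\varphi_ix=\famm{f_{ip}x}{p\in P}
\]
defines a homomorphism $\varphi_i\colon L_i\to L$, and
$\varphi_1\circ\eta_1=\varphi_2\circ\eta_2$. For $\Theta\in\Con L_i$ and
$d\in D$, we obtain from \eqref{E:f} and \eqref{E:ker} that
\begin{equation}\label{E:final}
\begin{aligned}
(\Con\varphi_i)\Theta\leq\Phi_d
&\quad\text{if{f}}\quad\Theta\leq\Theta_{ip}\text{ for all }p\nleq d\\
&\quad\text{if{f}}\quad p\nleq\psi_i\Theta\text{ for all }p\nleq d\\
&\quad\text{if{f}}\quad\psi_i\Theta\leq d.
\end{aligned}
\end{equation}
This says that $\alpha\circ\Con\varphi_i=\psi_i$.

Property (1) was shown in Section~\ref{S:lattice}. Under the hypothesis of
(2), the $f_{ip}$ preserve the zero, and hence so do the $\varphi_i$. If $L_1$
and $L_2$ are finite, then so are all the $K_p$, all the $S_p$, and $L$. The
proof of Theorem~\ref{T:main} is complete.\qed

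\section{Proving Theorem~\ref{T:bounded}}\label{S:bounded}

If $\varphi_i$ preserves the bounds, then $(\Con\varphi_i)\iota=\iota$, and so
$\psi_i\iota=\alpha\iota=1$.

Conversely, assume that $\psi_i\iota=1$, for $i\in\ot$. Take $K_p$ and
$f_{ip}$ as in \eqref{E:f}. Passing to an interval of $K_p$, we may suppose
that $f_{1p}$ and $f_{2p}$ preserve the bounds. By \eqref{E:ker},
$\Theta_{ip}\neq\iota$, so $0\neq1$ in $K_p$. Put
\[
K'_p=\prod\famm{K_q}{q\geq p},\qquad f'_{ip}x=\famm{f_{iq}x}{q\geq p}.
\]
Again by \eqref{E:ker}, $p\leq q$ implies that $\Theta_{ip}\leq\Theta_{iq}$.
Hence the maps $f'_{ip}\colon L_i\to K'_p$ also satisfy~\eqref{E:f}.

This time, let $S_p=S(K'_p)$, with no new unit. For $p<q$, let
$e_{pq}\in K'_p$ have the entry $1$ at $q$ and $0$ elsewhere; note that
$0<e_{pq}<1$. In place of \eqref{E:L}, define
\[
L=\Bigl\{\,x\in\prod_{p\in P}S_p\Bigm|
x_q=1\text{ and }p<q\text{ imply that }x_p\geq e_{pq}\,\Bigr\}.
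\]
This set contains the bounds of the product and is closed under meets. The
least element $\bar x$ of $L$ above a tuple $x$ is given by recursion from the
top of $P$:
\[
\bar x_p=x_p\vee\bigvee\famm{e_{pq}}{q>p,\ \bar x_q=1}.
\]
So $L$ is a lattice, and the $p$-th component of a join still depends only on
the components indexed by $q\geq p$.

Define $\eps_p$ by \eqref{E:adj}. For $a\neq1$, the tuple $\eps_pa$ is as
before, while $\eps_p1$ has the entry $1$ at $p$, the entry $e_{rp}$ at each
$r<p$, and $0$ elsewhere. As in Section~\ref{S:lattice}, it follows that
$\eps_p$ is a zero-preserving embedding, that \eqref{E:decomp} holds, and that
$L$ is atomistic. In the proof of Proposition~\ref{P:con}, only the reason why
$H$ is a down-set changes. If $p<q\in H$, then $0<\eps_pe_{pq}\leq\eps_q1$, so
$\eps_pe_{pq}\equiv0\pod{\Theta}$; since $\eps_pS_p$ is simple, $p\in H$.

Finally, $\varphi_ix=\famm{f'_{ip}x}{p\in P}$ defines a
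$\set{0,1}$-homomorphism of $L_i$ into the product of the $S_p$. Its range is
contained in $L$: if $p<q$ and $f'_{iq}x=1$, then $f_{iq}x=1$, that is,
$f'_{ip}x\geq e_{pq}$. A sublattice of the product that is contained in $L$ is
a sublattice of $L$, so $\varphi_i$ is a $\set{0,1}$-homomorphism into $L$.
We have $\varphi_1\circ\eta_1=\varphi_2\circ\eta_2$, and \eqref{E:final}
applies unchanged. If $L_1$ and $L_2$ are finite, then every lattice that we
have constructed is finite.\qed

\section{Discussion}

\subsection{Theorem~\ref{T:main}}
If every $S_p$ is the five-element lattice $\mathbf{M}_3$, then
Proposition~\ref{P:con} alone proves Dilworth's Theorem. Tischendorf's Theorem
is the case of Theorem~\ref{T:main} in which $L_0=L_1=L_2=K$, $D=\Con K$, and
all the given maps are identities.

The two applications in \cite{GLW}, Theorems 2 and~3 there, construct
relatively complemented lattices. Our construction also provides the
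complements that they require.

\begin{add}
One can further arrange that $\varphi_ib$ has a complement in the interval
$[\varphi_ia,\varphi_ic]$, whenever $a\leq b\leq c$ in $L_i$.
\end{add}

\begin{proof}
In Section~\ref{S:maps}, before adjoining the new unit, enlarge $K_p$ by one
element $u$ for each pair $a<c$ in $K_p$, and put $u_*=a$ and $u^*=c$. For
$z\in K_p$, put $z_*=z^*=z$. Let $y\leq z$ mean that $y=z$ or $y^*\leq z_*$.
This is a lattice order, in which incomparable $y$, $z$ have the join
$y^*\vee z^*$ and the meet $y_*\wedge z_*$, and $K_p$ is a
$\set{0,1}$-sublattice. For $a\leq b\leq c$ in $K_p$, the element $b$ now has
a complement in $[a,c]$: the new element $u$ if $a<b<c$, and an endpoint
otherwise. The product of the enlarged lattices is a sublattice of $L$, so we
can choose complements componentwise.
\end{proof}

With identity maps as above, for any $K$ with $\Con K$ finite, this gives
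\cite[Lemma~4.1]{GLW} with ``atomistic'' in place of ``sectionally
complemented''. The two applications do not use sectional complementation, so
they no longer depend on the extension theorem of \cite{GS99} either.

We do not recover that extension theorem itself. If $p<q$ and $a$ is an atom
of $S_p$, then by \eqref{E:join}, the atom $\eps_pa$ of the lattice
\eqref{E:L} has no complement in $[0,\eps_q1]$.

\begin{problem}
Is there an equally direct description of a sectionally complemented lattice
$L$ for Theorem~\ref{T:main}?
\end{problem}

\subsection{Theorem~\ref{T:bounded}}
Without finiteness and atomisticity, the sufficiency in
Theorem~\ref{T:bounded} also follows from F.~Wehrung \cite[Theorem~5]{TwoDim}.
We have not found the finite case in the literature.

\end{document}
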